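\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cond}{Condition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Convergence of continuous matrix product states]{Convergence of
the continuous matrix product variational method for $P(\phi)_2$ quantum
field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
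We prove that the variational method based on translation invariant
relativistic continuous matrix product states converges to the exact
vacuum energy density of every $P(\phi)_2$ model, at every coupling and
without ultraviolet or volume cutoff. At bond dimension $D$ the error is
$O((\log D)^{-c})$ in general and $O(\exp(-(\log D)^c))$ at weak coupling.
The proof rests on a general approximation theorem, which also shows that
continuous matrix product states are dense among translation invariant
locally normal states, and that the method converges for the Lieb-Liniger
gas.
\end{abstract}

\maketitle

\section{Introduction}

A uniform continuous matrix product state (cMPS) is a translation
invariant state of a Bose field on the line which is specified by two
$D\times D$ matrices. These states were introduced by Verstraete and Cirac
\cite{VC10} as trial states for one-dimensional quantum gases. Tilloy
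\cite{Til21a,Til21b} adapted them to relativistic fields by building them
on the Fock space of the free massive field. For such a relativistic cMPS
the energy density of a $P(\phi)_2$ model is finite and computable,
directly in the continuum and in infinite volume. Minimizing over the
matrices gives upper bounds $\en_1\ge\en_2\ge\cdots$ on the vacuum energy
density $\en$, which in numerical work appear to converge quickly; see
\cite{Til26} for a survey.

It is not evident that the limit of these bounds is $\en$. The vacuum of
the interacting theory does not lie in Fock space, the energy is
unbounded, and the matrices may not depend on position, so that one cannot
simply repeat a good finite volume state along the line. To our knowledge,
no proof of convergence has been given for any interacting $P(\phi)_2$
model.

In this paper we prove that $\en_D\to\en$ for every semibounded polynomial
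$P$, including critical points and points of phase coexistence. Theorem
\ref{thm:main} bounds the error in terms of finite volume vacuum energies.
At weak coupling it shows that accuracy $\delta$ is reached with a bond
dimension which is quasi-polynomial in $1/\delta$. The main tool, theorem
\ref{thm:approx}, does not refer to a Hamiltonian. It converts a smooth
vector in a finite interval into a uniform cMPS, at a cost in bond
dimension which is polynomial in the approximate Schmidt rank of the
vector.

\subsection*{Relation to previous work}

The known completeness results for cMPS
\cite{BHJOV12,JBHOV15}, and for their higher dimensional analogues
\cite{TC19}, concern a fixed Fock space: coherent states belong to the
class, and their linear combinations are dense. This argument gives no
control of the energy, and no bound on the bond dimension which survives
the infinite volume limit.

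Much more is known for spin chains. Fannes, Nachtergaele and Werner
\cite{FNW92} proved that pure finitely correlated states are dense among
translation invariant states, and proposition \ref{prop:dense} below is
the continuum version of their theorem. Verstraete and Cirac \cite{VC06}
bounded the error of a matrix product approximation by the tails of the
Schmidt coefficients. Bond dimensions independent of the length of the
chain were obtained in \cite{DB19,Hua19}. On a lattice a periodic state is
made uniform by adding a counter with finitely many states. In the
continuum a perfect clock is infinite dimensional, and whatever is done to
correct an imperfect one is paid for in field energy.

We use the description of a cMPS as the output of an open quantum system
\cite{OEV10}. Finite dimensional truncations of such systems were shown to
converge on compact time intervals by Bouten, van Handel and Silberfarb
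\cite{BvHS08}. Our lemma \ref{lem:trunc} uses their device of controlling
inner products through generators, and then norms through isometry. The
truncation subspace is chosen as in balanced model reduction
\cite{Moo81}. Estimates on compact time intervals say nothing about
stationary states. For these we add a slow reset mechanism, which is
analysed by a secular approximation in the manner of \cite{Dav74}. That
imaginary time evolution produces states of low Schmidt rank is familiar
for bounded lattice interactions \cite{Has06}. For $P(\phi)_2$ we prove it
using Nelson's symmetry and hypercontractivity, as employed by Guerra,
Rosen and Simon \cite{GRS72}.

\subsection*{Organization of the paper}

Section \ref{sec:main} contains the definitions and the two main theorems.
In section \ref{sec:ex} we derive explicit rates and give two further
applications. The approximation theorem is proved in section
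\ref{sec:pfapprox}, and the convergence theorem in section
\ref{sec:pfmain}.

\section{Main results}
\label{sec:main}

For an interval $I$, let $\F(I)$ be the symmetric Fock space over
$L^2(I)$, with vacuum $\Omega_0$. We realize it as the $L^2$ space of
finite subsets $\alpha\subset I$, so that
$(a(x)\psi)(\alpha)=\psi(\alpha\cup\{x\})$. A \emph{cut} is a
factorization $\F(\R)=\F(-\infty,x_0)\otimes\F(x_0,\infty)$. On $\F(\R)$
we write
$$
  \omega=(1-\partial_x^2)^{1/2},\qquad H_0=d\Gamma(\omega),\qquad
  N=d\Gamma(1),\qquad \p=d\Gamma(-i\partial_x).
$$
For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and
Hilbert-Schmidt norms. For random variables, $\|\cdot\|_p$ is the $L^p$
norm. The positive constants $C,c$ may change from line to line. They are
absolute in theorem \ref{thm:approx} and its proof, and may depend on the
model elsewhere.

An \emph{emitter} is a pair $(Q,R)$ of operators on a finite dimensional
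Hilbert space $\K$ such that $Q+Q^*+R^*R=0$. It defines isometries
$W_t:\K\to\F(0,t)\otimes\K$ by
\begin{equation}
\label{eq:W}
  (W_tu)(\{x_1<\cdots<x_j\})=
  e^{(t-x_j)Q}R\,e^{(x_j-x_{j-1})Q}\cdots R\,e^{x_1Q}u .
\end{equation}
They satisfy $W_{t+h}=(1\otimes W_h)W_t$ and
$\Tr_{\F}W_t\sigma W_t^*=e^{t\Li}\sigma$, where
$\Li\sigma=Q\sigma+\sigma Q^*+R\sigma R^*$; see \cite{OEV10,HCOV13}. We
call $\Tr_{\K}W_t\sigma W_t^*$ the \emph{output} of $\sigma$ on $(0,t)$.

\begin{definition}
A \emph{uniform cMPS} of bond dimension $D=\dim\K$ is an emitter together
with a density matrix $\rho$ such that $\Li\rho=0$. The outputs of $\rho$
are the marginals of a translation invariant state $\langle\,\cdot\,\rangle$
of the field. The cMPS is \emph{injective} if $\rho$ is faithful and is
the only stationary state.
\end{definition}

The correlation functions of order $i+j$ of a state are the functions
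$$
  G=\langle a^*(y_1)\cdots a^*(y_i)\,a(x_1)\cdots a(x_j)\rangle,
$$
and we put $g(x)=\langle a^*(0)a(x)\rangle$. The next lemma is proved in
section \ref{sec:pfapprox}.

\begin{lem}
\label{lem:corr}
Consider a uniform cMPS and let $A=[R,Q]$. Its correlation functions of
order $q$ are bounded by $\|R\|^q$, and are Lipschitz in each variable
with constant $\|R\|^{q-1}\|A\|$. Moreover
$0\le 2(g(0)-\re g(x))\le x^2\|A\|^2$, and
$$
  \left|\frac{2(g(0)-\re g(x))}{x^2}
  -\langle\partial a^*(0)\,\partial a(0)\rangle\right|
  \le |x|\,\|A\|\,\big(\|[Q,A]\|+2\|R\|^2\|A\|\big).
$$
\end{lem}

\subsection{An approximation theorem for uniform cMPS}

We are given a vector $\Psi$, and wish to produce a uniform cMPS which
looks, in a window of length $\ell$, like a random translate of $\Psi$.

\begin{cond}[Regularity and Schmidt rank]
\label{cond:block}
The numbers $\ell\ge1$, $T\ge3\ell$, $B\ge T$, $0<\eta<1$ and
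$r\in\mathbb{N}$ satisfy $\log(r/\eta)\le B$. The unit vector
$\Psi\in\F(\ell,T-\ell)$ satisfies
\begin{enumerate}
\item $\|H_0^k\Psi\|\le(Bk)^{4k}$ for all $k\ge1$;
\item for every cut, $\Psi$ is within distance $\eta$ of a vector of
Schmidt rank at most $r$.
\end{enumerate}
\end{cond}

Let $\varrho^\Psi_t$ be the marginal of $\Psi$ on $(t,t+\ell)$, translated
to $(0,\ell)$. For a probability measure $\varpi$ on $\R$ with
characteristic function $\hat\varpi$, let $\varrho^\varpi$ be the operator
on the one-particle space $L^2(0,\ell)$ with kernel $\hat\varpi(x-x')$.
With $T_*=T+\frac12$, define
\begin{equation}
\label{eq:target}
  \bar\varrho=\frac1{T_*}\left(\int_0^{T-\ell}\varrho_t^\Psi\,dt
  +\frac12|\Omega_0\rangle\langle\Omega_0|+\varrho^\varpi\right).
\end{equation}
The last two terms describe one extra particle, which separates successive
copies of $\Psi$. If $G^\Psi$ is a correlation function of $\Psi$ of
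positive order, let $\bar G$ be $T_*^{-1}$ times the integral of all its
translates, and add $\hat\varpi/T_*$ to the two-point function $\bar g$.
The functions $\bar G$ are translation invariant. On $(0,\ell)$ they are
the correlation functions of $\bar\varrho$.

\begin{thm}[Approximation]
\label{thm:approx}
Assume condition \ref{cond:block}. There is a probability measure
$\varpi$, depending only on $\Psi$, with
$\int k^2\,\varpi(dk)\le C(1+\|\p\Psi\|^2)$, and an injective uniform cMPS
with
$$
  D\le(Br/\eta)^C,\qquad \|R\|+\|[Q,R]\|+\|[Q,[Q,R]]\|\le B^C,
$$
whose marginal $\varrho$ on $(0,\ell)$ satisfies
$\|\varrho-\bar\varrho\|_1\le B^C\eta^{1/44}$. For each $q$ there are
$C_q,c_q>0$ such that its correlation functions of order $q$ satisfy
$|G-\bar G|\le B^{C_q}\eta^{c_q}$ when all arguments lie in $[0,\ell]$.
\end{thm}

\begin{rem}
The bounds on $R$ and its commutators depend on $r$ and $\eta$ only
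through the requirement $\log(r/\eta)\le B$. This is what allows us to
control unbounded observables.
\end{rem}

\subsection{Convergence for $P(\phi)_2$ models}

Let $P$ be a real polynomial of degree $d\ge2$ which is bounded below. We
take the bare mass to be one and $P(0)=0$, which is no loss of generality.
Let $J$ be the convolution kernel of $(2\omega)^{-1/2}$, and define
$$
  \phi(y)=\int J(y-x)\,(a(x)+a^*(x))\,dx,\qquad
  V(I)=\int_I\wick{P(\phi(y))}\,dy .
$$
The operator $H_L=H_0+V([0,L])$ is essentially self-adjoint and has a
simple ground state $\Omega_L$ with energy $E_L\le0$. The vacuum energy
density is the finite limit $\en=\en(P)=\lim_{L\to\infty}E_L/L$
\cite{Gue72,Sim74}. Nelson's symmetry states that
$$
  Z(t,L):=\langle\Omega_0,e^{-tH_L}\Omega_0\rangle=Z(L,t).
$$
The following is due to Guerra, Rosen and Simon \cite{GRS72}. We recall
the proof in section \ref{sec:pfmain} because we need the value of the
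constant.

\begin{lem}
\label{lem:grs}
Let $\kappa=|\en(8P)|$. Then
$|\langle\Omega_0,\Omega_L\rangle|^2\ge e^{-\kappa L}$, the function
$L\mapsto E_L$ is concave, and $\en L\le E_L\le\en L+\kappa$.
\end{lem}

We have $\sqrt{1+k^2}=1+\int(1-\cos kx)\,\nu(x)\,dx$ with
$\nu(x)=K_1(|x|)/\pi|x|$, where $K_1$ is the modified Bessel function, and
\begin{equation}
\label{eq:kernels}
  0\le\nu(x)\le Cx^{-2}e^{-|x|/2},\qquad
  0\le J(x)\le C|x|^{-1/2}e^{-|x|/2}.
\end{equation}
The energy density of a translation invariant state is therefore
\begin{equation}
\label{eq:energy}
  \mathcal{E}=g(0)+\int(g(0)-\re g(x))\,\nu(x)\,dx
  +\langle\wick{P(\phi(0))}\rangle .
\end{equation}
The last term is a finite sum of integrals of correlation functions
against tensor powers of $J$. By lemma \ref{lem:corr}, $\mathcal{E}$ is
finite for every uniform cMPS. It is the functional minimized in
\cite{Til21a,Til21b}. Let $\en_D$ be its infimum over injective uniform
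cMPS of bond dimension at most $D$.

\begin{thm}[Convergence]
\label{thm:main}
Every uniform cMPS has $\mathcal{E}\ge\en$. There is a constant $C$,
depending only on $P$, such that for all large integers $n$
$$
  \en\le\en_D\le E_n-E_{n-1}+e^{-n/3}
  \qquad\text{whenever } D\ge\exp(n^C).
$$
In particular, $\en_D\to\en$ as $D\to\infty$.
\end{thm}

\begin{rem}
The numerical data of \cite{Til21a,Til21b} suggest faster convergence than
we can prove. We do not obtain an error which is polynomial in $1/D$, and
we make no claim about algorithms for finding the minimum.
\end{rem}

\section{Examples}
\label{sec:ex}

\subsection{Rates of convergence}

\begin{prop}[Arbitrary coupling]
For every $P$ and $D\ge2$, we have $0\le\en_D-\en\le C(\log D)^{-c}$.
\end{prop}

\begin{proof}
By lemma \ref{lem:grs}, $E_n-E_{n-1}\le E_n/n\le\en+\kappa/n$. Now apply
theorem \ref{thm:main}.
\end{proof}

\begin{prop}[Weak coupling]
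For every $P$ there is $\lambda_0>0$ such that, for the interaction
$\lambda P$ with $0<\lambda\le\lambda_0$, we have
$0\le\en_D-\en\le C\exp(-(\log D)^c)$.
\end{prop}

\begin{proof}
We use the uniform mass gap of Glimm, Jaffe and Spencer \cite{GJS74},
\cite[chapter 18]{GJ87}: there is $m_*>0$ such that, for all small
$\lambda$ and all $L$, the operator $H_L$ has no spectrum in
$(E_L,E_L+m_*)$. As $\lambda\mapsto\en(\lambda P)$ is concave,
$\kappa\le8\lambda|\en(P)|<m_*$ for small $\lambda$. The spectral theorem
and lemma \ref{lem:grs} give
$$
  0\le\log Z(t,L)+tE_L-\log|\langle\Omega_0,\Omega_L\rangle|^2
  \le e^{\kappa L-m_*t}.
$$
Hence the mixed second difference of $\log Z$ over the square
$[n,n+1]\times[n-1,n]$ equals $-(E_n-E_{n-1})+O(e^{-(m_*-\kappa)n})$. By
Nelson's symmetry it also equals $-(E_{n+1}-E_n)+O(e^{-(m_*-\kappa)n})$.
Thus $E_n-E_{n-1}$ converges exponentially fast, necessarily to $\en$, and
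theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
Local expectation values converge as well. Let $S$ be a real polynomial of
degree at most $d$ with $S(0)=0$. For small $|s|$, every uniform cMPS
satisfies $\mathcal{E}+s\langle\wick{S(\phi(0))}\rangle\ge\en(P+sS)$.
Therefore, along any sequence with $\mathcal{E}\to\en(P)$, the expectation
$\langle\wick{S(\phi(0))}\rangle$ converges to
$\frac{d}{ds}\en(P+sS)|_{s=0}$ whenever this derivative exists.
\end{rem}

\subsection{Translation invariant states}

Call $f\in C_c^\infty(\R)$ a \emph{Gevrey function} if
$\|f^{(k)}\|_\infty\le(C_fk^2)^k$ for all $k\ge1$. Call a vector
\emph{elementary} if it is obtained from $\Omega_0$ by a polynomial in
creation operators of Gevrey functions. By mollification, elementary
vectors are dense in $\F(I)$. An elementary vector has bounded Schmidt
rank, uniformly in the cut. So an elementary unit vector in
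$\F(\ell,T-\ell)$ satisfies condition \ref{cond:block} for all small
$\eta$, with $r$ fixed and $B=\log(r/\eta)$. All errors in theorem
\ref{thm:approx} then tend to zero with $\eta$.

\begin{prop}[Density]
\label{prop:dense}
Consider a translation invariant state which is given by a density matrix
on each $\F(I)$ with $I$ bounded. It is a limit of injective uniform cMPS,
in trace norm on every bounded interval.
\end{prop}

\begin{proof}
Fix $\ell\ge1$, $\delta>0$ and $L\ge\ell$. Approximate the marginal on
$(0,L)$ within $\delta$ by $M^{-1}\sum_{i\le M}|\psi_i\rangle\langle\psi_i|$,
where the $\psi_i$ are elementary unit vectors. Let $\Psi$ be their tensor
product on consecutive intervals, and let $T=ML+2\ell$. The windows which
lie inside one of these intervals average to within $\delta$ of the given
marginal on $(0,\ell)$. All other terms in (\ref{eq:target}) have total
weight $O(\ell/L)$. Apply theorem \ref{thm:approx} and let $\eta\to0$,
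$\delta\to0$, $L\to\infty$ and $\ell\to\infty$, in this order.
\end{proof}

\subsection{The Lieb-Liniger gas}

For $\lambda,b>0$, the functional minimized in \cite{VC10} is
$$
  \mathcal{E}^{\rm LL}=\langle\partial a^*\partial a
  +\lambda\,a^*a^*aa-b\,a^*a\rangle,
$$
with all fields at the origin. Let $E_L^{\rm LL}$ be the ground state
energy of the corresponding Hamiltonian on $\F(0,L)$ with Dirichlet
boundary conditions, and let $\en^{\rm LL}=\lim E_L^{\rm LL}/L$.

\begin{prop}
The infimum of $\mathcal{E}^{\rm LL}$ over all injective uniform cMPS is
$\en^{\rm LL}$.
\end{prop}

\begin{proof}
The lower bound follows as in the first paragraph of the proof of theorem
\ref{thm:main}, with the cutoff function supported in $[0,L]$.

For the upper bound, take a smooth compactly supported $j$-particle
function $\psi$ with energy at most $E_L^{\rm LL}+1$. If $j\ge1$, separate
the centre of mass $X$ from the relative coordinates. The energy is the
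sum of $j^{-1}\|\partial_X\psi\|^2$ and a form in the relative
coordinates. Choose $X_0$ for which the Rayleigh quotient of that form is
at most its average, and replace $\psi$ by $\psi|_{X=X_0}$ times a fixed
bump function of $X-X_0$ supported in $(-1,1)$. After normalization and
approximation in $H^1$, we obtain an elementary unit vector $\Psi$ in an
interval of length $L+2$, with energy at most $E_L^{\rm LL}+C$ and
$\|\p\Psi\|\le C$.

Apply theorem \ref{thm:approx} with $\ell=1$ and $T=L+4$, and let
$\eta\to0$. The last two terms of $\mathcal{E}^{\rm LL}$ converge to their
values for $\bar G$. So does the first, by the last estimate of lemma
\ref{lem:corr} with $x=\eta^{c_2/3}$. The limit is at most
$(E_L^{\rm LL}+C)/T_*$, and we let $L\to\infty$.
\end{proof}

\section{Proof of the approximation theorem}
\label{sec:pfapprox}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
If matrices are inserted at given positions in (\ref{eq:W}), the resulting
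operator is a composition of these matrices and of isometries. Its norm is
thus at most the product of their norms. Applying $a(x)$ inserts $R$ at
$x$. The result is continuous when $x$ passes the position of another
factor $R$, and its derivative in $x$ inserts $A$. This proves all but the
last claim. For the last, note that for $x>0$
$$
  2(g(0)-\re g(x))=\int_0^x\!\!\int_0^x
  \re\Tr\big[A^*e^{|y-y'|\Li}(A\rho)\big]\,dy\,dy',
$$
and that the adjoint of $\Li$ maps $A$ to $[A,Q]+R^*[A,R]$.
\end{proof}

The proof of theorem \ref{thm:approx} has three steps. We first realize
$\bar\varrho$ as the stationary output of an infinite dimensional system.
We then truncate this system, which leaves a state that is only nearly
stationary. Finally we restore exact stationarity. We may assume that
$\eta\le B^{-C}$ for a large absolute constant $C$, as otherwise the trace
norm estimate is trivially satisfied by $Q=R=0$, $D=1$.

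Let $\mathcal{H}$ be the $L^2$ space of nonempty finite subsets of
$(0,\infty)$ of diameter less than $T$. Its elements are extended by zero
to all other sets. Let $\chi$ be the translate to $(T,T+1)$ of a fixed
real Gevrey function of unit $L^2$ norm, symmetric about the midpoint, and
put
$$
  v=a^*(\chi)\Psi\in\mathcal{H}.
$$
We call the added particle the \emph{marker}. By condition
\ref{cond:block}(a), $\|H_0^kv\|\le(Bk)^{Ck}$. For $0\le t\le\ell$ define
$\bar W_t:\mathcal{H}\to\F(0,t)\otimes\mathcal{H}$ by
\begin{equation}
\label{eq:Wbar}
  (\bar W_tu)(\alpha,\beta)=u(\alpha\cup(\beta+t))
  +u(\alpha)\,v(\beta+t-\max\alpha),
\end{equation}
the second term being absent if $\alpha=\emptyset$. In words, particles
move to the left and are emitted at the origin, and the system restarts in
the state $v$ when its last particle leaves. The first term is supported
on $\max\beta+t-\max\alpha<T$ if $\alpha\ne\emptyset$, and the second on
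$\max\beta+t-\max\alpha>T$. As $v$ has no particle in $(0,\ell)$, it
follows that $\bar W_t$ is an isometry and that
$\bar W_{t+h}=(1\otimes\bar W_h)\bar W_t$ for $t+h\le\ell$.

Let $\bar Q$ generate the contraction semigroup
$(e^{t\bar Q}u)(\beta)=u(\beta+t)$. Describing a set by its minimum and by
the relative positions of its other points, we have
$\mathcal{H}=L^2(\R_+;\F(0,T))$, and $\bar Q$ is the derivative with
domain $H^1$. On this domain the boundary value
$$
  (\bar Ru)(\beta)=u(\{0\}\cup\beta)+u(\{0\})\,v(\beta)
$$
is well defined. Its two terms again have disjoint supports, so that
\begin{equation}
\label{eq:diss}
  \|\bar Ru\|^2=-2\re\langle u,\bar Qu\rangle\le2\|u\|\,\|\bar Qu\|.
\end{equation}
For $u\in\Dom\bar Q$, the components of $\bar W_hu$ with zero and with one
emitted particle are $e^{h\bar Q}u$ and
$e^{(h-x)\bar Q}\bar Re^{x\bar Q}u$. By (\ref{eq:diss}) and isometry, the
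remaining components have squared norm $o(h)$. We refer to this as the
\emph{short time expansion}. It also holds, in Hilbert-Schmidt norm, for
operators $X$ such that $X$ and $\bar QX$ are Hilbert-Schmidt.

For $\alpha\subset(0,t)$ let
$v_{t,\alpha}(\beta)=v(\alpha\cup(\beta+t))$, $\beta\neq\emptyset$, and
define
$$
  \rho_t=\int|v_{t,\alpha}\rangle\langle v_{t,\alpha}|\,d\alpha,\qquad
  \bar\rho=\frac1{T_*}\int_0^\infty\rho_t\,dt .
$$
As $\Tr\rho_t$ is the probability that the marker lies beyond $t$, we have
$\Tr\bar\rho=1$.

\begin{lem}
\label{lem:ideal}
The state $\bar\rho$ has the following properties.
\begin{enumerate}
\item $\Tr_\F\bar W_h\bar\rho\bar W_h^*=\bar\rho$ for $h\le\ell$.
\item Its output on $(0,\ell)$ is $\bar\varrho$, for some $\varpi$ as in
theorem \ref{thm:approx}.
\item $\|\bar Q^k\bar\rho^{1/2}\|_2\le(Bk)^{Ck}$ for $k\ge1$.
\item It is within $4\eta$, in trace norm, of an operator of rank at most
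$r'=\lceil B^Cr/\eta\rceil$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $u=v_{t,\alpha}$, the emitted set contains the marker in the
second term of (\ref{eq:Wbar}) and does not in the first. The marker is
recognized by its position, so there are no cross terms in the partial
trace:
$$
  \Tr_\F\bar W_h\rho_t\bar W_h^*
  =\rho_{t+h}+\int_0^h\chi(t+x)^2\rho_{h-x}\,dx .
$$
Now integrate over $t$.

(b) For $t\le T-\ell$ the output of $\rho_t$ is $\varrho_t^\Psi$. For
larger $t$ only the marker is left. If it is not emitted, the system is
left with a particle in $(0,1)$. If it is emitted at $x$, the system is
left in the state $e^{(\ell-x)\bar Q}v$, which is orthogonal to the
former. The integral of the outputs over $t>T-\ell$ is therefore the sum
of $\frac12|\Omega_0\rangle\langle\Omega_0|$ and the one-particle operator
with kernel
$$
  \int_\R\chi(t+x)\chi(t+x')\,dt\;
  \langle e^{(\ell-x')\bar Q}v,e^{(\ell-x)\bar Q}v\rangle .
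$$
This is a product of two characteristic functions of $x-x'$, whose
measures have second moments $\|\chi'\|^2$ and
$\|\p v\|^2\le C(1+\|\p\Psi\|^2)$.

(c) Let $v_j$ be the $j$-particle component of $v$. Its contribution to
$\bar Q^kv_{t,\alpha}$ is bounded pointwise by
$\sum_{i_1,\ldots,i_k\le j}|\partial_{i_1}\cdots\partial_{i_k}v_j|$, which
has norm at most $j^k\|H_0^kv_j\|\le\|H_0^{2k}v_j\|$. Thus
$\|\bar Q^k\rho_t^{1/2}\|_2\le\|H_0^{2k}v\|$, and $\rho_t=0$ for $t>T+1$.

(d) By condition \ref{cond:block}(b), each $\rho_t$ is within $3\eta$ of
an operator of rank at most $2r$. We have
$\rho_{t+h}\ge e^{h\bar Q}\rho_te^{h\bar Q^*}$ and
$\Tr\rho_{t+h}\le\Tr\rho_t$, whence
$\|\rho_{t+h}-\rho_t\|_1\le4h\|\bar Q\rho_t^{1/2}\|_2\le B^Ch$. Replace
the integral defining $\bar\rho$ by a Riemann sum.
\end{proof}

\begin{lem}
\label{lem:trunc}
There is an emitter $(Q',R')$ of dimension $D'\le(Br/\eta)^C$, with
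$\|Q'\|+\|R'\|\le B^C$, and a density matrix $\rho'$ with
$\|\Li'\rho'\|_1\le B^C\eta^{1/4}$, whose output on $(0,\ell)$ is within
$B^C\eta^{1/8}$ of $\bar\varrho$ in trace norm.
\end{lem}

\begin{proof}
Put $X=\bar\rho^{1/2}$ and $\delta=\eta/r'$. Let $\Pi$ be the spectral
projection of $\bar\rho$ for $(\delta,\infty)$. Its rank $D'$ is at most
$1/\delta$, and $\|\Pi^\perp X\|_2^2\le5\eta$ by lemma \ref{lem:ideal}(d).

We need the Landau-Kolmogorov inequality
\begin{equation}
\label{eq:landau}
  \|\bar Qu\|\le2k^2h^{-1}\big(\|u\|+h^k\|\bar Q^ku\|\big),
  \qquad h>0,\ k\ge2 .
\end{equation}
To see it, take a unit vector $w$. The Taylor polynomial of degree $k-1$
of $\re\langle w,e^{t\bar Q}u\rangle$ is bounded on $[0,h]$ by the
expression in parentheses, and Markov's inequality for polynomials bounds
its derivative at zero. The same proof applies to Hilbert-Schmidt
operators.

Take $k=\lceil\log(1/\delta)\rceil\le CB$. Lemma \ref{lem:ideal}(c) gives
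$\|\bar Q^k\Pi\|\le\delta^{-1/2}(Bk)^{Ck}\le B^{Ck}$. By
(\ref{eq:landau}) with $h=B^{-C}$ and by (\ref{eq:diss}), we obtain
$\|\bar Q\Pi\|+\|\bar R\Pi\|\le B^C$. Next apply (\ref{eq:landau}) to
$\Pi^\perp X=X\Pi^\perp$ with $k=2$ and $h=\eta^{1/4}$. Together with
(\ref{eq:diss}), this yields
\begin{equation}
\label{eq:tail}
  \|\bar Q\Pi^\perp X\|_2+\|\bar R\Pi^\perp X\|_2\le B^C\eta^{1/4}.
\end{equation}
By the short time expansion, lemma \ref{lem:ideal}(a) implies
\begin{equation}
\label{eq:stat}
  (\bar QX)X+X(\bar QX)^*+(\bar RX)(\bar RX)^*=0 .
\end{equation}
Taking the trace against $\Pi^\perp$ and using (\ref{eq:diss}), we find
$\|\Pi^\perp\bar RX\|_2=\|\bar R\Pi^\perp X\|_2$. Therefore
$S=\Pi^\perp\bar R\Pi$ satisfies $\|SX\|_2\le B^C\eta^{1/4}$.

On the range of $\Pi$, define
$$
  Q'=\Pi\bar Q\Pi+\tfrac12S^*S,\qquad R'=\Pi\bar R\Pi,\qquad
  \rho'=\Pi\bar\rho/\Tr\Pi\bar\rho .
$$
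By (\ref{eq:diss}), $(Q',R')$ is an emitter. Compressing (\ref{eq:stat})
gives
$$
  \Li'(\Pi\bar\rho)=\tfrac12(S^*S\bar\rho+\bar\rho S^*S)
  -(\Pi\bar R\Pi^\perp X)(\Pi\bar R\Pi^\perp X)^*,
$$
which proves the bound on $\Li'\rho'$.

It remains to compare the outputs. Let
$M_h=W_h'^*(1\otimes\Pi)\bar W_h-\Pi$. By the short time expansion,
$h^{-1}M_hX$ converges as $h\to0$ to
$$
  (Q'^*\Pi+\Pi\bar Q+R'^*\Pi\bar R)X
  =(\Pi\bar Q\Pi^\perp+R'^*\Pi\bar R\Pi^\perp-\tfrac12S^*S)X,
$$
which has Hilbert-Schmidt norm at most $B^C\eta^{1/4}$. Consider the
Hilbert-Schmidt inner product
$f(t)=\langle W'_t\Pi X,\bar W_tX\rangle$. By stationarity of $\bar\rho$,
$$
  |f(t+h)-f(t)|\le\|(1\otimes M_h)\bar W_tX\|_2=\|M_hX\|_2 .
$$
Thus $\re f(\ell)\ge1-5\eta-\ell B^C\eta^{1/4}$. Both entries of the inner
product have norm at most one, so they differ by at most
$B^C\eta^{1/8}$. The claim follows.
\end{proof}

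The stationary states of $\Li'$ need not be close to $\rho'$, since the
truncated system may eventually become trapped. We remove this possibility
by occasionally emitting the whole state of the system, one bit at a time,
and starting afresh. There is only one field into which to emit, so the
bits are encoded in frequency.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $\K_0=\mathbb{C}^{D'}\otimes\mathbb{C}^{D'}$, $Q_0=Q'\otimes1$ and
$R_0=R'\otimes1$, and let $u_0\in\K_0$ be a purification of $\rho'$.
Choose $m\ge1$ with $D'^2\le2^m\le2D'^2$; then $m\le CB$. Let
$\mathcal{T}$ be the Hilbert space with an orthonormal basis of binary
words of length at most $m$, including the empty word $\emptyset$. Let
$\iota$ be an isometry from $\K_0$ into the span of the words of length
$m$. We work on $\K=\K_0\oplus\mathcal{T}$, which has dimension at most
$5D'^2$, and extend $Q_0,R_0$ by zero.

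Put $s=\eta^{1/44}$, $\gamma=s^{10}$ and $\gamma'=s^9$. Define $Y$ by
$$
  Y|_{\K_0}=\sqrt\gamma\,\iota,\qquad
  Y\emptyset=\sqrt{\gamma'}\,u_0,\qquad
  Yw=\sqrt{\gamma'}\,w^-\quad(w\ne\emptyset),
$$
where $w^-$ is $w$ without its last letter. Let $\Theta$ vanish on $\K_0$,
and let it multiply a word of length $j$ containing $i$ ones by $1+j+i$.
Our emitter is
$$
  R=R_0+Y,\qquad Q=Q_0-is^{-2}\Theta-\tfrac12(R^*R-R_0^*R_0).
$$
Here $\|Y\|\le3s^{9/2}$, $\|\Theta\|\le2m+1$, and $\Theta$ commutes with
$Q_0$ and $R_0$. So every nonzero term of $[Q,R]$ or $[Q,[Q,R]]$ which
contains $\Theta$ also contains $Y$ or $Y^*$. As $s^{-4}s^{9/2}\le1$, the
required norm bounds hold.

Let $\rho$ be any stationary state. Write
$\Li=-is^{-2}[\Theta,\,\cdot\,]+\Li_0+\mathcal{V}$, where $\Li_0$ belongs
to $(Q_0,R_0)$. On the trace class, $\|\Li_0\|\le B^C$ and
$\|\mathcal{V}\|\le B^Cs^{9/2}$. Let
$$
  \mathcal{P}\sigma=\frac1{2\pi}\int_{-\pi}^\pi
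  e^{it\Theta}\sigma e^{-it\Theta}dt,\qquad \rho^\circ=\rho-\mathcal{P}\rho .
$$
As $\Theta$ has integer spectrum, $\mathcal{P}$ is a projection. It
commutes with $\Li_0$, so the equation $(1-\mathcal{P})\Li\rho=0$ gives
$$
  \|\rho^\circ\|_1\le\tfrac\pi2\|[\Theta,\rho]\|_1
  \le\tfrac\pi2s^2\big(\|\Li_0\|\,\|\rho^\circ\|_1+2\|\mathcal{V}\|\big).
$$
Since $\eta\le B^{-C}$, it follows that
$\|\rho^\circ\|_1\le B^Cs^{13/2}$. The equation $\mathcal{P}\Li\rho=0$ now
yields
\begin{equation}
\label{eq:secular}
  \|(\Li_0+\mathcal{P}\mathcal{V})\mathcal{P}\rho\|_1
  =\|\mathcal{P}\mathcal{V}\rho^\circ\|_1\le B^Cs^{11}=B^Cs\gamma .
\end{equation}
Decompose $Y=\sum_kY_k$ with $[\Theta,Y_k]=kY_k$. Then $Y_0=0$, the
operator $Y_{-2}$ acts on words ending in one, $Y_{-1}$ acts on the
remaining words, and the $Y_k$ with $k>0$ act on $\K_0$. For
$\sigma=\mathcal{P}\sigma$ we have
$$
  \mathcal{P}\mathcal{V}\sigma=\sum_k\big(Y_k\sigma Y_k^*
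  -\tfrac12Y_k^*Y_k\sigma-\tfrac12\sigma Y_k^*Y_k\big),
$$
and $\sum_kY_k^*Y_k$ equals $\gamma$ on $\K_0$ and $\gamma'$ on
$\mathcal{T}$.

Let $\sigma_0$ be the compression of $\rho$ to $\K_0=\ker\Theta$, let
$p=\Tr\sigma_0$, and let $p_j$ be the weight in $\rho$ of the words of
length $j$. Testing (\ref{eq:secular}) against the corresponding
projections shows that $\gamma p-\gamma'p_m$ and
$\gamma'(p_{j+1}-p_j)$ are $O(B^Cs\gamma)$. Hence
$\gamma'p_j=\gamma p+O(B^Cs\gamma)$ for all $j$, and $1-p\le B^Cs$.
Compressing (\ref{eq:secular}) to $\K_0$, we then obtain
$$
  \|(\gamma-\Li_0)\sigma_0-\gamma|u_0\rangle\langle u_0|\|_1\le B^Cs\gamma .
$$
Let $\sigma'$ be the partial trace of $\sigma_0$ over the second factor.
As $\|\Li'\rho'\|_1\le B^C\eta^{1/4}=B^Cs\gamma$, we find
$\|(\gamma-\Li')(\sigma'-\rho')\|_1\le B^Cs\gamma$. But $\Li'$ generates a
contraction semigroup, so
$$
  \|\sigma'-\rho'\|_1+\|\rho-\sigma_0\|_1\le B^Cs .
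$$

Let $W^0_t$ be the isometries of $(Q_0,R_0)$, which map $\K_0$ into
$\F(0,t)\otimes\K_0$. For a unit vector $u\in\K_0$,
$$
  \frac{d}{dt}\langle W_tu,W^0_tu\rangle
  =\langle W_tu,(Q^*+Q_0+R^*R_0)W_t^0u\rangle=O(B^Cs^{9/2}),
$$
because $\Theta$ vanishes on $\K_0$. Thus
$\|W_\ell u-W_\ell^0u\|\le B^Cs$. With lemma \ref{lem:trunc}, this proves
$\|\varrho-\bar\varrho\|_1\le B^Cs$.

To obtain an injective cMPS, choose $\rho$ extremal among the stationary
states. The equation $\Li\rho=0$ implies that $\ker\rho$ is invariant
under $R^*$ and then under $Q^*$, so we may restrict the emitter to the
support of $\rho$. Any stationary state on the support is dominated by a
multiple of $\rho$, and equals $\rho$ by extremality.

Finally we compare correlation functions. The Cauchy-Schwarz inequality in
momentum space gives $\|a(x_1)\cdots a(x_j)\Psi\|\le C^j\|H_0^j\Psi\|$,
and a derivative in one variable costs one more power of $H_0$. Hence
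\begin{equation}
\label{eq:Gbar}
  |\bar G|+|\nabla\bar G|\le B^{C_q},\qquad
  0\le\bar g(0)-\re\bar g(x)\le B^Cx^2 .
\end{equation}
By lemma \ref{lem:corr}, the same bounds hold for $G$ and $g$. Average each
of the $q$ field operators over an adjacent subinterval of $(0,\ell)$ of
length $h\le\frac12$, and call their normal ordered product $O$. This
changes $G$ and $\bar G$ by at most $B^{C_q}h$. Normal ordering shows that
$O^*O$ and $OO^*$ have expectation at most $B^{C_q}h^{-q}$ in both states.
The Powers-St\o rmer inequality
$\|\varrho^{1/2}-\bar\varrho^{1/2}\|_2^2\le\|\varrho-\bar\varrho\|_1$ then
gives $|\Tr(\varrho-\bar\varrho)O|\le B^{C_q}h^{-q/2}s^{1/2}$. Choosing
$h=\frac12s^{1/(q+2)}$ completes the proof.
\end{proof}

\section{Proof of the convergence theorem}
\label{sec:pfmain}

We use the following standard facts, all of which can be found in
\cite{Sim74}. The space $\F(\R)$ is the $L^2$ space of the white noise
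$\xi=a+a^*$. Let $\mathsf{w}^\pm$ be cylindrical Wiener processes on
$L^2(\R)$, independent of each other and of $\xi$. Then
\begin{equation}
\label{eq:free}
  \Phi(\pm t,\,\cdot\,)=e^{-t\omega}(2\omega)^{-1/2}\xi
  +\int_0^te^{-(t-t')\omega}\,d\mathsf{w}^\pm_{t'}\qquad(t\ge0)
\end{equation}
is the free Euclidean field, which is Markov in both coordinate
directions. The Feynman-Kac-Nelson formula reads
$$
  e^{-tH_L}\Omega_0=\E[e^{-U_{t,L}}|\xi],\qquad
  U_{t,L}=\int_0^t\!\!\int_0^L\wick{P(\Phi)} .
$$
Hypercontractivity states that
$\E|f_1(\Phi(0,\cdot))f_2(\Phi(t,\cdot))|\le\|f_1\|_{p_1}\|f_2\|_{p_2}$ if
$(p_1-1)(p_2-1)\ge e^{-2t}$. In particular $e^{-H_0}$ is a contraction
from $L^2$ to $L^4$. A random variable $F$ in the Wiener chaoses of order
at most $q$ satisfies $\|F\|_p\le p^{q/2}\|F\|_2$ for $p\ge2$.
Consequently, if a probability measure $\mu$ has a density with $L^2$ norm
at most $e^K$ on a $\sigma$-algebra for which $F$ is measurable, then
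\begin{equation}
\label{eq:chaos}
  \|F\|_{L^p(\mu)}\le\|F\|_{L^{p+K}(\mu)}\le e\|F\|_{2(p+K)}
  \le C(p+K)^{q/2}\|F\|_2 .
\end{equation}
Lastly, $\|V(I)\psi\|\le C(1+|I|)\|(1+N)^{d/2}\psi\|$, which we call the
\emph{number estimate}.

\begin{proof}[Proof of Lemma \ref{lem:grs}]
By Nelson's symmetry, $-E_t=\lim_LL^{-1}\log Z(t,L)$ is convex in $t$. As
$E_0=0$, we get $E_L\ge\en L$. Applied to $8P$, this gives
$\|e^{-U_{2,L}}\|_8\le e^{\kappa L/4}$. H\"older's inequality and
hypercontractivity with $p_1=7/6$, $p_2=7/4$ then yield
$|\langle f_1,e^{-2H_L}f_2\rangle|\le e^{\kappa L/4}\|f_1\|_{4/3}\|f_2\|_2$.
Thus $\|\Omega_L\|_4\le e^{\kappa L/4}$. As $\Omega_L$ is positive,
$\langle\Omega_0,\Omega_L\rangle=\|\Omega_L\|_1\ge\|\Omega_L\|_4^{-2}
\ge e^{-\kappa L/2}$. Therefore
\begin{equation}
\label{eq:Z}
  -tE_L-\kappa L\le\log Z(t,L)\le-tE_L .
\end{equation}
Dividing by $L$ and letting $L\to\infty$ gives $E_t\le\en t+\kappa$.
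\end{proof}

For the rest of the paper, $n$ is a large integer and
$$
  \tau=n/2,\qquad L=e^n,\qquad \ell=L^{1/2},\qquad \eps=L^{-C_0},
$$
where the constant $C_0$ is fixed in lemma \ref{lem:smooth}. Our trial
vector will be a regularization of $\psi_0=e^{-\tau H_L}\Omega_0$. We
smooth the field in the time direction only, so as to keep the Markov
property in space. For $z=(t,y)$ with $t\ge0$, let
$$
  \Phi_z=\frac1\eps\int_\eps^{2\eps}\Phi(t+t',y)\,dt',\qquad
  U=\int_{[0,\tau]\times[0,L]}P_\eps(\Phi_z)\,dz,\qquad
  \psi=\E[e^{-U}|\xi].
$$
Here $P_\eps$ is the ordinary polynomial with
$P_\eps(\Phi_z)=\wick{P(\Phi_z)}$. The variance of $\Phi_z$ is at most
$C\log(1/\eps)\le Cn$, so $P_\eps$ has coefficients at most $n^C$ and
$P_\eps\ge-n^C$.

Write $\Phi_z=\zeta(k_z)$, where $\zeta$ is the white noise
$(\xi,d\mathsf{w}^+,d\mathsf{w}^-)$. If $x$ denotes the spatial variable of
the noise, then
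\begin{equation}
\label{eq:decay}
  \|e^{|x-y|/2}k_z\|^2\le Cn .
\end{equation}
Indeed, the Fourier multipliers in (\ref{eq:free}) are analytic for
$|\operatorname{Im}k|<1$, and $\re\omega(k\pm i/2)\ge\omega(k)/2$. After a
shift of contour, the estimate reduces to the variance bound with $\omega$
replaced by $\omega/2$.

Let $\theta$ denote time reflection, which exchanges $\mathsf{w}^+$ and
$\mathsf{w}^-$. Let $\mu$ be the probability measure with density
$e^{-U-\theta U}/\|\psi\|^2$. For a function $F$ of $(\xi,\mathsf{w}^+)$,
conditional independence gives
\begin{equation}
\label{eq:double}
  \|\E[Fe^{-U}|\xi]\|^2=\|\psi\|^2\,\E_\mu[F\,\theta\bar F]
  \le\|\psi\|^2\,\|F\|_{L^2(\mu)}^2 .
\end{equation}

\begin{lem}
\label{lem:line}
On the $\sigma$-algebra generated by $\Phi(\,\cdot\,,y)$, for any fixed
$y\in[0,L]$, the density of $\mu$ has $L^2$ norm at most $\exp(n^C)$. The
same holds for the fields in either of the half-planes $y\le0$ and
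$y\ge L$.
\end{lem}

\begin{proof}
Regard $y$ as time. Then $U+\theta U$ is the integral over $y\in[0,L]$ of a
potential $V^\perp(\Phi(\,\cdot\,,y))$ which has mean zero and is bounded
below by $-K$, where $K=n^C$. Put $h_y=e^{-y(H_0+V^\perp)}1\ge0$ and
$\mathsf{z}(y)=\|h_y\|_1$. The function $\mathsf{z}$ is log-convex, with
$\mathsf{z}(0)=1$ and $\mathsf{z}\ge1$ by Jensen's inequality. So it is
nondecreasing and supermultiplicative, and
$\|h_y\|_2=\mathsf{z}(2y)^{1/2}$ is nondecreasing too. For $y\ge1$ we have
$h_y\le e^Ke^{-H_0}h_{y-1}$, whence
$$
  \|h_y\|_4\le e^K\|h_y\|_2\le e^K\mathsf{z}(y)^{1/3}\|h_y\|_4^{2/3}.
$$
Thus $\|h_y\|_4\le e^{3K}\mathsf{z}(y)$. This also holds for $y\le1$,
where $h_y\le e^K$. The density in question is
$h_yh_{L-y}/\mathsf{z}(L)$, and its $L^2$ norm is at most $e^{6K}$. The
last claim follows from the cases $y=0,L$ by the Markov property.
\end{proof}

We write $\hat\psi=\psi/\|\psi\|$, and similarly for $\psi_0$.

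\begin{lem}
\label{lem:smooth}
If $C_0$ is large enough, then
$$
  \langle\hat\psi,H_L\hat\psi\rangle\le L(E_n-E_{n-1})+Cn,\qquad
  \|H_0^k\hat\psi\|\le2(k/\eps)^k,\qquad \|\p\hat\psi\|\le n^C .
$$
\end{lem}

\begin{proof}
By convexity, Nelson's symmetry and (\ref{eq:Z}),
$$
  \langle\hat\psi_0,H_L\hat\psi_0\rangle
  =-\partial_t\log Z(n,L)\le\log\frac{Z(n-1,L)}{Z(n,L)}
  \le L(E_n-E_{n-1})+\kappa n .
$$
We compare $\psi$ with $\psi_0$. In this comparison the exponents of $L$
do not depend on $C_0$.

Time averaging is a contraction of the Gaussian space, and its second
quantization is a Markov operator which maps $U_{\tau,L}$ to $U$. By the
inequalities of Jensen and H\"older, every convex combination $U_s$ of
$U_{\tau,L}$ and $U$ therefore satisfies
$\|e^{-U_s}\|_4\le\|e^{-U_{\tau,L}}\|_4\le e^{C\tau L}$. Moreover
$\psi_s=\E[e^{-U_s}|\xi]$ has norm at least one. So (\ref{eq:double}) and
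(\ref{eq:chaos}), with $U_s$ in place of $U$, give
\begin{equation}
\label{eq:crude}
  \|\E[Fe^{-U_s}|\xi]\|\le L^C\|F\|_2\,\|\psi_s\|
\end{equation}
if $F$ has order at most $d$. On the $j$th chaos, averaging multiplies the
Fourier kernel by a function which differs from one by at most
$C\sum_i|\eps k_i|^{1/4}$, where $k_i\in\R^2$. The convolution of
$(1+|k|^2)^{-3/4}$ with $j-1$ copies of $(1+|k|^2)^{-1}$ is bounded, by
Young's inequality. Hence
$\|U-U_{\tau,L}\|_2^2\le C\tau L\eps^{1/2}$. By (\ref{eq:crude}),
$\|\partial_s\psi_s\|\le L^C\eps^{1/4}\|\psi_s\|$, so for large $C_0$
\begin{equation}
\label{eq:close}
  \|\psi-\psi_0\|\le L^C\eps^{1/4}\|\psi_0\| .
\end{equation}

The operator $e^{-tH_0}$ shifts the region of integration in $U$ by $t$ in
time. Thus $H_0\psi=\E[Fe^{-U}|\xi]$ with
$F=\int_0^L(P_\eps(\Phi_{\tau,y})-P_\eps(\Phi_{0,y}))\,dy$. The vectors
$V([0,L])\psi$ and $H_L\psi_0=e^{-\tau H_L}V([0,L])\Omega_0$ are also of
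the form in (\ref{eq:crude}). We obtain
$\|H_L\hat\psi\|+\|H_L\hat\psi_0\|\le L^C$. By (\ref{eq:close}), the
energies of $\hat\psi$ and $\hat\psi_0$ differ by at most one if $C_0$ is
large.

Next, $\psi=e^{-\eps H_0}\psi'$, where $\psi'$ is defined by averaging over
$[0,\eps]$ instead of $[\eps,2\eps]$. As $\psi'$ also satisfies
(\ref{eq:close}), we have $\|\psi'\|\le2\|\psi\|$, and the second claim
follows. Finally, a shift in space gives $\p\psi=\pm i\E[Fe^{-U}|\xi]$ with
$F=\int_0^\tau(P_\eps(\Phi_{t,L})-P_\eps(\Phi_{t,0}))\,dt$. The third
claim follows from (\ref{eq:double}), (\ref{eq:chaos}) and lemma
\ref{lem:line}.
\end{proof}

The main point is that $\psi$ has a much smaller Schmidt rank than its
length $L$ would suggest.

\begin{lem}
\label{lem:schmidt}
For every cut and every $0<\eta<1$, the vector $\hat\psi$ is within
distance $\eta$ of a vector of Schmidt rank $r$, where
$\log r\le(n+\log(1/\eta))^C$.
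\end{lem}

\begin{proof}
The cut $x_0$ splits the noise $\zeta$ into independent left and right
parts. Write $\Phi_z=\Phi_z^{\rm own}+\Phi_z^{\rm opp}$, where
$\Phi_z^{\rm opp}=\zeta(f_z)$ is the contribution of the side of the cut
opposite to $y$. By (\ref{eq:decay}), $\|f_z\|\le Cn\,e^{-|y-x_0|/2}$. The
covariance of $\Phi_z^{\rm opp}$ with $\Phi_{z'}$ or $\theta\Phi_{z'}$ is
bounded both by $Cn\,e^{-|y-x_0|/2}$ and by $Cn\,e^{-|y-y'|/2}$, and
therefore by their geometric mean.

For even $p$, Gaussian integration by parts gives
$$
  \E_\mu\zeta(f)^p=(p-1)\|f\|^2\,\E_\mu\zeta(f)^{p-2}
  -\E_\mu[\zeta(f)^{p-1}\partial_f(U+\theta U)],
$$
so that $\|\zeta(f)\|_{L^p(\mu)}\le\sqrt p\,\|f\|
+\|\partial_f(U+\theta U)\|_{L^p(\mu)}$. Here
$\partial_fU=\int\langle k_{z'},f\rangle P_\eps'(\Phi_{z'})\,dz'$. Lemma
\ref{lem:line} and (\ref{eq:chaos}) show that
$\|\Phi_{z'}\|_{L^p(\mu)}\le(n+p)^C$ for all $p\ge2$. We conclude that
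\begin{equation}
\label{eq:opp}
  \|\Phi_z^{\rm opp}\|_{L^p(\mu)}\le(n+p)^Ce^{-|y-x_0|/4},\qquad
  \|\Phi_z^{\rm own}\|_{L^p(\mu)}\le(n+p)^C .
\end{equation}

Put $w_z=e^{-|y-x_0|/8}$. By Taylor's formula,
$$
  U=\int P_\eps(\Phi_z^{\rm own})\,dz+\sum_{j=1}^d\int
  \frac{(\Phi_z^{\rm opp})^j}{j!\,w_z}\cdot
  w_zP_\eps^{(j)}(\Phi_z^{\rm own})\,dz .
$$
In each product, one factor depends on the left noise only and the other
on the right noise only. Hence
$$
  U=U_-+U_++\langle b_-,b_+\rangle,
$$
where $(U_-,b_-)$ depends on the left noise, $(U_+,b_+)$ depends on the
right noise, and $b_\pm$ take values in
$L^2([0,\tau]\times[0,L];\R^d)$. By (\ref{eq:opp}) and Minkowski's
inequality, $\|b_\pm\|$ has $L^p(\mu)$ norm at most $(n+p)^C$. Apply
Markov's inequality with $p$ of order $1+\log(1/\eta)$. We find
$K\le(n+\log(1/\eta))^C$ such that the indicators $I_\pm$ of the events
$\{\|b_\pm\|^2\le K\}$ satisfy $\mu(I_-I_+=0)\le\eta^2/4$. By
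(\ref{eq:double}), the vector $\tilde\psi=\E[I_-I_+e^{-U}|\xi]$ is within
$\eta\|\psi\|/2$ of $\psi$.

Let $\mathrm{Exp}(b)$ denote the exponential vector of $b$ in an auxiliary
Fock space, so that $e^{-\langle b_-,b_+\rangle}
=\langle\mathrm{Exp}(-b_-),\mathrm{Exp}(b_+)\rangle$. Define
$$
  A_\pm=\E[I_\pm e^{-U_\pm}\mathrm{Exp}(\pm b_\pm)|\xi],\qquad
  \alpha_\pm=\E[I_\pm e^{-U_\pm}|\xi].
$$
Each of these depends on one half of $\xi$ only. Pointwise, we have
$$
  \tilde\psi=\langle A_-,A_+\rangle,\qquad
  \|A_\pm\|\le e^{K/2}\alpha_\pm,\qquad \alpha_-\alpha_+\le e^K\psi .
$$
So the operator with kernel $\tilde\psi$ is a product of two
Hilbert-Schmidt operators, and the sum of the Schmidt coefficients of
$\tilde\psi$ is at most
$e^K\|\alpha_-\|_2\|\alpha_+\|_2\le e^{2K}\|\psi\|$. Keeping the $r$
largest leaves an error of at most $e^{2K}r^{-1/2}\|\psi\|$, and we take
$r=\lceil4e^{4K}/\eta^2\rceil$.
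\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the lower bound. Let $0\le\vartheta\le1$ be a $1$-Lipschitz
function which equals one on $[0,L]$ and vanishes outside $(-1,L+1)$. Mix
the field of a given uniform cMPS with an independent vacuum field, using
the transmission amplitude $\vartheta(x)$. This produces a density matrix
on $\F(\R)$ whose correlation functions are those of the cMPS multiplied
by $\vartheta$ in each variable. All moments of $N$ are finite. By lemma
\ref{lem:corr} and (\ref{eq:kernels}), the expectation of $H_0$ is finite
and that of $H_0+V([0,L])$ is $L\mathcal{E}+O(1)$. By the number estimate,
the form inequality $H_L\ge E_L$ extends to
$\Dom H_0^{1/2}\cap\Dom N^{d/2}$. Letting $L\to\infty$ gives
$\mathcal{E}\ge\en$.

For the upper bound we must first localize $\hat\psi$. Now let
$0\le\vartheta\le1$ be a Gevrey function, with a constant independent of
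$n$, which equals one on $[-\ell,L+\ell]$ and is supported in
$(-\ell-1,L+\ell+1)$. Let $N'$ count the particles outside
$[-\ell,L+\ell]$. Annihilation operators act as derivatives in $\xi$, so
$a(f)\psi=-\E[(\partial_fU)e^{-U}|\xi]$ for real $f$. Using
(\ref{eq:crude}), (\ref{eq:decay}) and Minkowski's inequality, we obtain
$$
  \|\hat\psi-\Gamma(\vartheta)\hat\psi\|
  \le\langle\hat\psi,N'\hat\psi\rangle^{1/2}\le L^Ce^{-\ell/2}.
$$
Let $\Psi$ be the normalization of $\Gamma(\vartheta)\hat\psi$. On each
particle sector, Leibniz's rule and the inequality $N\le H_0$ give
$$
  \|H_0^k\Psi\|\le(Ck^2)^k\|H_0^{2k}\hat\psi\|\le(L^Ck)^{4k}.
$$
By interpolation,
$\|(1+H_0)^j(\Psi-\hat\psi)\|\le L^{C}e^{-\ell/4}$ for $j\le d$. The
energy and momentum bounds of lemma \ref{lem:smooth} therefore hold also
for $\Psi$. So does lemma \ref{lem:schmidt}, because $\Gamma(\vartheta)$
is a tensor product of contractions for every cut.

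We also need the potential energy outside $[0,L]$. If $I$ is an interval
of length at most one in $(-\infty,0]$ or $[L,\infty)$, then
$|\langle\hat\psi,V(I)\hat\psi\rangle|=|\E_\mu V(I)|\le n^C$ by lemma
\ref{lem:line} and (\ref{eq:chaos}). The same holds for $\Psi$ by the
number estimate. The points at distance more than $2\ell$ from $[0,L]$
contribute at most $L^Ce^{-\ell/2}$ in total, by (\ref{eq:kernels}) and
the support of $\Psi$. Thus
\begin{equation}
\label{eq:block}
  \langle\Psi,H_0\Psi\rangle
  +\int_\R\langle\Psi,\wick{P(\phi(y))}\Psi\rangle\,dy
  \le L(E_n-E_{n-1})+n^C\ell .
\end{equation}

Let $\eta=L^{-A}$, with a constant $A$ to be chosen. For large $n$, a
translate of $\Psi$ satisfies condition \ref{cond:block} with
$T=L+4\ell+2$, $B=L^C$ and $\log r\le(n+An)^C$. Note that $B$ does not
depend on $A$. Theorem \ref{thm:approx} provides an injective uniform
cMPS, and we estimate its energy density $\mathcal{E}$.

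Let $\bar{\mathcal{E}}$ be the value of (\ref{eq:energy}) for the
functions $\bar G$. Then $T_*\bar{\mathcal{E}}$ is the sum of the left
side of (\ref{eq:block}) and the contribution of $\hat\varpi$. The latter
is at most $\int\sqrt{1+k^2}\,\varpi(dk)+C\le n^C$. As
$\en\le E_n-E_{n-1}\le0$, we obtain
$$
  \bar{\mathcal{E}}\le E_n-E_{n-1}+n^CL^{-1/2}.
$$
To compare $\mathcal{E}$ with $\bar{\mathcal{E}}$, use the a priori bounds
(\ref{eq:Gbar}) and their analogues for $G$ where some argument exceeds
$\ell/2$ in absolute value, and also for $|x|<h$ in the kinetic term. Use
the last estimate of theorem \ref{thm:approx} elsewhere. By
(\ref{eq:kernels}),
$$
  |\mathcal{E}-\bar{\mathcal{E}}|\le B^C(e^{-\ell/4}+h+\eta^c/h),
  \qquad 0<h<1 .
$$
With $h=\eta^{c/2}$, this is at most $1/L$ once $A$ is fixed large enough.
Hence $\mathcal{E}\le E_n-E_{n-1}+e^{-n/3}$ for large $n$, while the bond
dimension is at most $(Br/\eta)^C\le\exp(n^C)$. Finally,
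$E_n-E_{n-1}\to\en$ by lemma \ref{lem:grs}, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BvHS08}
L.~Bouten, R.~van Handel, and A.~Silberfarb.
Approximation and limit theorems for quantum stochastic models with
unbounded coefficients.
{\em J. Funct. Anal.}, 254:3123--3147, 2008.

\bibitem{BHJOV12}
C.~Brockt, J.~Haegeman, D.~Jennings, T.~J. Osborne, and F.~Verstraete.
The continuum limit of a tensor network: a path integral representation,
2012. arXiv:1210.5401.

\bibitem{DB19}
A.~M. Dalzell and F.~G. S.~L. Brand\~ao.
Locally accurate MPS approximations for ground states of one-dimensional
gapped local Hamiltonians.
{\em Quantum}, 3:187, 2019.

\bibitem{Dav74}
E.~B. Davies.
Markovian master equations.
{\em Commun. Math. Phys.}, 39:91--110, 1974.

\bibitem{FNW92}
M.~Fannes, B.~Nachtergaele, and R.~F. Werner.
Abundance of translation invariant pure states on quantum spin chains.
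{\em Lett. Math. Phys.}, 25:249--258, 1992.

\bibitem{GJ87}
J.~Glimm and A.~Jaffe.
{\em Quantum Physics: A Functional Integral Point of View}.
Springer, New York, second edition, 1987.

\bibitem{GJS74}
J.~Glimm, A.~Jaffe, and T.~Spencer.
The Wightman axioms and particle structure in the $P(\phi)_2$ quantum
field model.
{\em Ann. of Math.}, 100:585--632, 1974.

\bibitem{Gue72}
F.~Guerra.
Uniqueness of the vacuum energy density and van Hove phenomenon in the
infinite-volume limit for two-dimensional self-coupled Bose fields.
{\em Phys. Rev. Lett.}, 28:1213--1215, 1972.

\bibitem{GRS72}
F.~Guerra, L.~Rosen, and B.~Simon.
Nelson's symmetry and the infinite volume behavior of the vacuum in
$P(\phi)_2$.
{\em Commun. Math. Phys.}, 27:10--22, 1972.

\bibitem{HCOV13}
J.~Haegeman, J.~I. Cirac, T.~J. Osborne, and F.~Verstraete.
Calculus of continuous matrix product states.
{\em Phys. Rev. B}, 88:085118, 2013.

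\bibitem{Has06}
M.~B. Hastings.
Solving gapped Hamiltonians locally.
{\em Phys. Rev. B}, 73:085115, 2006.

\bibitem{Hua19}
Y.~Huang.
Approximating local properties by tensor network states with constant bond
dimension, 2019. arXiv:1903.10048.

\bibitem{JBHOV15}
D.~Jennings, C.~Brockt, J.~Haegeman, T.~J. Osborne, and F.~Verstraete.
Continuum tensor network field states, path integral representations and
spatial symmetries.
{\em New J. Phys.}, 17:063039, 2015.

\bibitem{Moo81}
B.~C. Moore.
Principal component analysis in linear systems: controllability,
observability, and model reduction.
{\em IEEE Trans. Automat. Control}, 26:17--32, 1981.

\bibitem{OEV10}
T.~J. Osborne, J.~Eisert, and F.~Verstraete.
Holographic quantum states.
{\em Phys. Rev. Lett.}, 105:260401, 2010.

\bibitem{Sim74}
B.~Simon.
{\em The $P(\phi)_2$ Euclidean (Quantum) Field Theory}.
Princeton University Press, 1974.

\bibitem{Til21a}
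A.~Tilloy.
Variational method in relativistic quantum field theory without cutoff.
{\em Phys. Rev. D}, 104:L091904, 2021.

\bibitem{Til21b}
A.~Tilloy.
Relativistic continuous matrix product states for quantum fields without
cutoff.
{\em Phys. Rev. D}, 104:096007, 2021.

\bibitem{Til26}
A.~Tilloy.
Some progress on the use of the variational method in quantum field
theory, 2026. arXiv:2604.10284.

\bibitem{TC19}
A.~Tilloy and J.~I. Cirac.
Continuous tensor network states for quantum fields.
{\em Phys. Rev. X}, 9:021040, 2019.

\bibitem{VC06}
F.~Verstraete and J.~I. Cirac.
Matrix product states represent ground states faithfully.
{\em Phys. Rev. B}, 73:094423, 2006.

\bibitem{VC10}
F.~Verstraete and J.~I. Cirac.
Continuous matrix product states for quantum fields.
{\em Phys. Rev. Lett.}, 104:190405, 2010.

\end{thebibliography}

\end{document}
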